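# A Composite Pati–Salam Axion Protected to Dimension 6N+3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a composite QCD axion from one QCD-like SU($N$) theory with twenty flavors, with weakly gauged Pati–Salam and U(1) symmetries. Every gauge-invariant operator that violates the Peccei–Quinn (PQ) symmetry has dimension at least $6N+3$, whatever scalars, derivatives or field strengths it contains. This is dimension 51 for $N=8$, compared with 12 in the composite Pati–Salam model of Gherghetta, Murayama and Quílez. It is also the largest value that an Abelian gauge symmetry can enforce for the given colored matter. The domain wall number is one. The PQ symmetry commutes with SO(10), and the one-loop unified coupling stays perturbative up to the Planck scale for $8\le N\le 13$. The axion can be the dark matter even if PQ violation is maximal at the unification scale.

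## I. Introduction

The Peccei–Quinn mechanism [1] relaxes the strong CP phase $\bar\theta$ to zero by means of the axion [2], the Nambu–Goldstone boson of a global symmetry with a color anomaly. It works only if all other violations of that symmetry are extremely small. Quantum gravity is not expected to respect global symmetries [3,4], so the PQ symmetry should be an accident of gauge invariance.

Composite axions [5] are a natural setting for this, since strong dynamics generates the PQ scale and the order parameter has dimension three. Accidental PQ symmetries of this kind go back to Randall [6] and to the moose models of Ref. [7]. Gherghetta, Murayama and Quílez [8] combined QCD-like dynamics with the Pati–Salam group and identified a leading PQ-violating contribution of dimension 12, which requires $f_a\lesssim10^{11}$ GeV. The unified models of Ref. [9] also reach dimension 12. Contino, Podo and Revello [10] used a chiral gauged U(1) to reach 12, with candidates at 15 and 18. With supersymmetry, a baryonic axion gives dimension $N_c+2$ [11], and a chiral theory with a discrete gauge symmetry gives up to 38 [12].

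A second difficulty is that the domain wall number of a composite axion is usually a multiple of the number of hidden colors [13]. It can be reduced to one with two confining groups [14,15], or through a special embedding that leaves the quality problem open [16].

In this paper we address both problems with one vector-like confining group and no supersymmetry. Following Barr and Seckel [4] and Fukuda, Ibe, Suzuki and Yanagida [14], we gauge a U(1) whose color anomaly cancels between two sets of fermions. Two ingredients are new. First, the second set is a single elementary SO(10) ten-plet. It receives its mass from the same condensate through a four-fermion operator, as in extended technicolor [17], so no second strong sector or PQ-breaking scalar potential is needed. Second, we find a solution of all the anomaly equations, valid for every $N$, in which each new fermion has PQ charge $\pm1$. No field can then carry PQ charge more cheaply than a colored quark does.

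The first PQ-violating operator then has dimension

$$D=6N+3,\tag{1}$$

and the domain wall number is $N_{\rm DW}=1$. For $8\le N\le13$, Eq. (1) ranges from 51 to 81. The statement applies to all local operators, so we never have to decide which of them acquire expectation values.

The selection rule and the anomaly cancellation are exact. The vacuum is derived at leading order in the weak couplings, assuming the usual chiral symmetry breaking of QCD-like theories. Numerical sizes of operators are dimensional estimates. In contrast to Ref. [8], the condensate leaves the Pati–Salam group unbroken, and the photon coupling takes its standard unified value.

## II. The Axion Quality Problem

Let $\Lambda^3$ be the size of the hidden quark condensate and $M$ the scale that suppresses higher-dimensional operators. A PQ-violating fermionic operator of dimension $D$ shifts the minimum of the axion potential by

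$$|\bar\theta_{\rm eff}|\sim \frac{\mathcal C\,\Lambda^{D}}{M^{D-4}\,\chi_{\rm QCD}},\tag{2}$$

where $\chi_{\rm QCD}\simeq(75.5\ {\rm MeV})^4$ [18] and $\mathcal C$ collects coefficients and multiplicities. Table I shows the resulting limits for the reduced Planck mass $M_P=2.4\times10^{18}$ GeV and for the unification scale. They scale as $\mathcal C^{-1/D}$, so at large $D$ they are insensitive to combinatorial factors.

| $D$ | $M=M_P$ | $M=10^{16}$ GeV |
|---|---|---|
| 12 | $1\times10^{11}$ | $3\times10^{9}$ |
| 18 | $3\times10^{13}$ | $4\times10^{11}$ |
| 51 ($N=8$) | $5\times10^{16}$ | $3\times10^{14}$ |
| 63 ($N=10$) | $1\times10^{17}$ | $6\times10^{14}$ |

**Table I.** Largest $\Lambda$ in GeV for which Eq. (2) gives $|\bar\theta_{\rm eff}|<10^{-10}$, with $\mathcal C=1$.

It is not enough to count operators made of hidden quarks alone. The model of Ref. [8] has mesons $\mathcal M^r_i=P^rQ_{6i}$, where $r$ is an Sp(10) index and $i$ an SO(6) index. It also has a scalar $\Phi\sim(\mathbf{10},\mathbf1,\mathbf3)$ with $\langle\Phi\rangle\approx f_a$. With $J$ the symplectic form and $T^{ij}$ the SO(6) generators, the dimension-8 operator

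$$\frac{1}{M^4}\,J_{rs}\,\mathcal M^r_i\mathcal M^s_j\,(\Phi^\dagger T^{ij}\Phi)\tag{3}$$

is gauge invariant and carries PQ charge. In the vacuum of that model both factors point along the $B-L$ generator. Factorization then gives a potential of order $\Lambda^6|\langle\Phi\rangle|^2/M^4$. For $M=M_P$ and both scales at $5\times10^{11}$ GeV this is about $10^{20}\ {\rm GeV}^4$, far above $\chi_{\rm QCD}$. Products of several operators can be dangerous as well [10]. We therefore look for a selection rule that covers every operator.

There is a limit to what such a rule can achieve. Suppose that the protecting gauge group is Abelian, continuous or discrete, and that the Standard Model fermions are neutral under it. Let the heavy colored fermions amount to $n_3$ Dirac triplets. The color anomaly of the protecting group vanishes precisely when the product of the $n_3$ mass bilinears is neutral. The PQ charge of this product is the PQ color anomaly, which is nonzero. Hence

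$$D\le 3n_3,\tag{4}$$

however large the gauge charges are. A similar count for elementary PQ scalars is given in Ref. [19]. The perturbativity of QCD limits $n_3$, so Eq. (4) is a real restriction.

Two effects usually keep $D$ well below this limit. If the group is a continuous U(1) and all heavy colored fermions come in $N$ hidden colors, the product above is the $N$th power of a neutral operator. Then $D\le3n_3/N$, which is the situation in Ref. [10]. In addition, in Kim's model [5] the color-singlet bilinear has three times the PQ charge of the colored one, so its conjugate can replace three of them. This lowers $D$ in the two-sector model of Ref. [14]. Our construction removes both effects.

## III. The Pati–Salam Axion Model

The gauge group is

$${\rm SU}(N)\times G_{\rm PS}\times{\rm U}(1)_X,\qquad G_{\rm PS}={\rm SU}(4)\times{\rm SU}(2)_L\times{\rm SU}(2)_R .\tag{5}$$

The visible sector is that of Ref. [8]. It has three families in $(\mathbf4,\mathbf2,\mathbf1)+(\bar{\mathbf4},\mathbf1,\mathbf2)$, a Higgs field $H\sim(\mathbf1,\mathbf2,\mathbf2)$, and $\Phi\sim(\mathbf{10},\mathbf1,\mathbf3)$. Here $\langle\Phi\rangle$ breaks $G_{\rm PS}$ to the Standard Model. All visible fields are neutral under U(1)$_X$ and under the PQ symmetry.

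The new fermions, which we call hidden, are listed in Table II. We write $\kappa$ for the PQ charge and define

$$X=\kappa+\ell\,t,\qquad \ell\equiv2N+1,\tag{6}$$

with integer $t$. All gauge anomalies cancel for every $N$, as shown in Appendix A. The charge $\kappa$ has no SU($N$) anomaly. Its color anomaly is

$$\mathcal N=\sum_f 2\,T(R_f)\,\kappa_f=2(2N+1)=2\ell,\tag{7}$$

because there are $2N+1$ hidden ten-plets, each with $\kappa=1$.

| Field | Copies | SU($N$) | $G_{\rm PS}$ | $\kappa$ | $t$ | $X$ |
|---|---|---|---|---|---|---|
| $Q$ | 1 | $\mathbf N$ | $\mathbf{10}_v$ | $+1$ | $+1$ | $2N+2$ |
| $P$ | 1 | $\bar{\mathbf N}$ | $\mathbf{10}_v$ | $+1$ | $-1$ | $-2N$ |
| $q$ | 8 | $\mathbf N$ | $\mathbf1$ | $-1$ | $0$ | $-1$ |
| $\bar q$ | 8 | $\bar{\mathbf N}$ | $\mathbf1$ | $-1$ | $0$ | $-1$ |
| $\eta$ | 1 | $\mathbf N$ | $\mathbf1$ | $-1$ | $+3$ | $6N+2$ |
| $\bar\eta$ | 1 | $\bar{\mathbf N}$ | $\mathbf1$ | $-1$ | $-1$ | $-2N-2$ |
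| $\xi$ | 1 | $\mathbf N$ | $\mathbf1$ | $-1$ | $-3$ | $-6N-4$ |
| $\bar\xi$ | 1 | $\bar{\mathbf N}$ | $\mathbf1$ | $-1$ | $+1$ | $2N$ |
| $\psi$ | 1 | $\mathbf1$ | $\mathbf{10}_v$ | $+1$ | $-1$ | $-2N$ |
| $z$ | 10 | $\mathbf1$ | $\mathbf1$ | $-1$ | $+1$ | $2N$ |

**Table II.** The hidden left-handed Weyl fermions. The representation $\mathbf{10}_v=(\mathbf6,\mathbf1,\mathbf1)+(\mathbf1,\mathbf2,\mathbf2)$ is the SO(10) vector. Subscripts 6 and 4 will denote its two parts.

No mass terms are allowed. The only new Yukawa couplings are $Q_4\bar\eta H$ and $\psi_4zH$, together with their analogues with $H^\dagger$. They conserve $\kappa$, and we take them to be small.

The SU($N$) theory has twenty flavors. We take $N\ge8$, so that the ratio of flavors to colors is at most 2.5, as in the $N_c=4$ benchmark of Ref. [8]. The condensate is $\Lambda^3\Sigma$ with $\Sigma\in{\rm SU}(20)$. In Appendix B we show that the weak gauge interactions select

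$$\langle QP\rangle\propto e^{i\varphi},\quad\langle q\bar q\rangle\propto e^{-i\varphi},\quad\langle\eta\bar\eta\rangle\propto e^{i\omega},\quad\langle\xi\bar\xi\rangle\propto e^{-i(2\varphi+\omega)},\tag{8}$$

once PQ-conserving dimension-6 operators are included. This vacuum preserves $G_{\rm PS}$. The angles $\varphi$ and $\omega$ are independent and have period $2\pi$. All other pseudo-Goldstone bosons are massive.

The elementary hidden fermions become massive through the allowed operators

$$\frac{1}{M^2}\Big[c_\psi\,(\eta\bar\eta)(\psi\psi)+c_z^{ab}\,(\eta\bar\eta)^\dagger(z_az_b)\Big]+{\rm h.c.},\tag{9}$$

which give $m_\psi\sim m_z\sim\Lambda^3/M^2$. This is $10^7$ GeV for our benchmark, $\Lambda=10^{13}$ GeV and $M=10^{16}$ GeV. For $M=M_P$, masses of at least a few TeV require $\Lambda\gtrsim3\times10^{13}$ GeV. A lower $M$ is easily realized. One heavy scalar $S$ with $X=4N$ and couplings $S^\dagger\eta\bar\eta$, $S\psi\psi$ and $S^\dagger zz$ generates Eq. (9) at tree level, with $M\sim m_S$.

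A U(1)$_X$ transformation with parameter $\beta$ shifts $(\varphi,\omega)$ by $(2,4N)\beta$, so one combination of the angles is eaten. The gauge-invariant combination is the axion,

$$\frac{a}{f_a}=2N\varphi-\omega .\tag{10}$$

A PQ rotation by $\alpha$ shifts $(\varphi,\omega)$ by $(2,-2)\alpha$, and hence shifts $a/f_a$ by $2\ell\alpha$. Comparing with Eq. (7), we see that $a/f_a$ enters $\bar\theta$ with unit coefficient.

## IV. PQ-violating Operators

We now establish the main result. *Every gauge-invariant, Lorentz-scalar local operator has PQ charge $\kappa\in2\ell\,\mathbb Z$. If $\kappa\neq0$, the operator contains at least $4N+2$ hidden fermion fields and has dimension at least $6N+3$.*

Consider any such operator. Let it contain $n_h$ hidden and $n_v$ visible fermion fields, counting conjugates. Any number of scalars, covariant derivatives and field strengths may be present. Let $\kappa$ and $t$ denote its total charges.

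Lorentz invariance requires $n_h+n_v$ to be even. The central element $-1\in{\rm SU}(4)$ acts as $-1$ on the visible fermions and as $+1$ on every other field. Therefore $n_v$ is even, and so is $n_h$. Each hidden field has $\kappa=\pm1$, so

$$\kappa\ \text{is even},\qquad|\kappa|\le n_h .\tag{11}$$

Invariance under U(1)$_X$ and Eq. (6) give $\kappa=-\ell t$. Since $\ell$ is odd and $\kappa$ is even, $\kappa$ is a multiple of $2\ell$. If it is nonzero, then $n_h\ge2\ell$ by Eq. (11), and

$$D\ge\tfrac32\,n_h\ge3\ell=6N+3,\tag{12}$$

as claimed.

The bound is attained by

$$\mathcal O=\frac{1}{M^{6N-1}}\,(QP)^{2N}(\eta\bar\eta)^\dagger ,\tag{13}$$

which has $X=4N-4N=0$ and $\kappa=4N+2$. In the vacuum (8) it is proportional to $e^{ia/f_a}$. The model has $n_3=2N+1$ heavy Dirac triplets, of which $2N$ come from $Q,P$ and one from $\psi$. Equation (12) therefore saturates the general limit (4).

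The argument used only U(1)$_X$, the Lorentz group and one central element. This has three consequences.

First, baryonic operators and operators involving $\psi$ or $z$ need no separate treatment. Multiple insertions are covered as well. A contribution to the axion potential needs at least one insertion with $\kappa\ne0$, and further insertions of higher-dimensional operators only add inverse powers of $M$.

Second, the result does not depend on the details of the scalar sector. We may add any $X$-neutral scalars in tensor representations of SO(10), such as $\mathbf{10}$, $\mathbf{45}$, $\mathbf{54}$, $\mathbf{120}$, $\mathbf{126}$ or $\mathbf{210}$. Their expectation values supply extra factors of $\langle\phi\rangle/M\le1$, but they cannot replace any of the $4N+2$ hidden fermions. There is thus no analogue of Eq. (3).

Third, the result holds in the effective theory below any scale $M$, whatever the physics at $M$ does to the PQ symmetry. For $N=8$ and $\Lambda=10^{13}$ GeV, Eq. (2) requires only $M\gtrsim30\,\Lambda$.

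It remains to consider instantons. Those of SU($N$) conserve $\kappa$. Small Pati–Salam instantons violate it by $2\ell$ units. At an inverse size $\mu\gg\Lambda$ they generate operators of the type just counted, whose effect falls as $(\Lambda/\mu)^{6N}$. For $\mu\lesssim\Lambda$, our benchmark has $\alpha^{-1}\gtrsim32$ above the Pati–Salam scale (Sec. VI). We then estimate $\mu^4(2\pi/\alpha)^8e^{-2\pi/\alpha}\lesssim10^{-16}\ {\rm GeV}^4$. This is already below $10^{-10}\chi_{\rm QCD}$, before the further suppression by $m_\psi/\mu$ and by the quark Yukawa couplings.

## V. Axion Couplings

We normalize the chiral Lagrangian as $\frac{f^2}{4}{\rm Tr}\,|\partial\Sigma|^2$. Inserting Eq. (8) gives

$$\mathcal L=\frac{f^2}{4}\Big[18(\partial\varphi)^2+(\partial\omega)^2+(2\partial\varphi+\partial\omega)^2\Big].\tag{14}$$

The metric on $(\varphi,\omega)$ is therefore $G=f^2\begin{pmatrix}11&1\\1&1\end{pmatrix}$. The axion is the combination with coefficients $n=(2N,-1)$. After the eaten mode is removed, $f_a^{-2}=n^TG^{-1}n$, which gives

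$$f_a=f\sqrt{\frac{10}{\ell^2+10}} .\tag{15}$$

For $N=8$ this is $f_a\simeq0.18f$. Scaling the condensate from QCD gives $\Lambda\approx2.5f\approx14f_a$. The benchmark $\Lambda=10^{13}$ GeV thus corresponds to $f_a\approx7\times10^{11}$ GeV, where misalignment with an initial angle of order one gives the dark matter abundance. With $M=10^{16}$ GeV and $\mathcal C=1$, Eq. (2) gives $|\bar\theta_{\rm eff}|$ of order $10^{-85}$.

For $M=M_P$, Table I and the alignment condition of Appendix B allow $\Lambda\sim10^{16}$ GeV. The decay constant can then approach $10^{15}$ GeV, nearly four orders of magnitude above the limit in Ref. [8]. The model of Ref. [12] tolerates a still larger $f_a$ despite its smaller $D$, because supersymmetry further suppresses the potential.

Each hidden ten-plet contributes $2$ to the color anomaly and $2(6\cdot\frac19+2)=\frac{16}{3}$ to the electromagnetic anomaly. Thus $E/\mathcal N=8/3$, as expected for a PQ symmetry that commutes with a simple unified group [20]. Including meson mixing [18],

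$$g_{a\gamma\gamma}=\frac{\alpha_{\rm EM}}{2\pi f_a}\left(\frac83-1.92(4)\right).\tag{16}$$

Its magnitude is about six times smaller than in Ref. [8].

## VI. SO(10) Grand Unification

All hidden fermions fill complete SO(10) multiplets, and $X$ and $\kappa$ commute with SO(10). The central element used in Sec. IV lies in the center of Spin(10). The selection rule therefore holds unchanged in the unified theory.

We use $d\alpha_i^{-1}/d\ln\mu=-b_i/2\pi$ and $\alpha^{-1}_{1,2,3}(M_Z)=(59.0,\,29.6,\,8.47)$. The visible fields give $(b_1,b_2,b_3)=(\frac{41}{10},-\frac{19}{6},-7)$ below the Pati–Salam scale $M_{\rm PS}$. Above it they give $(b_4,b_L,b_R)=\frac13(-23,-9,11)$ [8]. The fields $Q,P$ add $4N/3$ to every coefficient, and $\psi$ adds $2/3$. These shifts cancel in differences of inverse couplings.

Define $x=\ln(M_{\rm PS}/M_Z)/2\pi$ and $y=\ln(M_{\rm GUT}/M_{\rm PS})/2\pi$. With the matching condition $\alpha_1^{-1}=\frac25\alpha_4^{-1}+\frac35\alpha_R^{-1}$, unification requires

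$$\tfrac{23}{6}x+\tfrac{14}{3}y=21.13,\qquad\tfrac{109}{15}x+\tfrac{32}{15}y=29.4 .\tag{17}$$

The solution is $x=3.58$ and $y=1.59$. Up to threshold corrections,

$$M_{\rm PS}\simeq5\times10^{11}\ {\rm GeV},\qquad M_{\rm GUT}\simeq1\times10^{16}\ {\rm GeV},\tag{18}$$

close to the scales found in Ref. [8]. Here they do not fix $f_a$.

Without hidden fields the unified coupling would be $\alpha_{\rm GUT}^{-1}=45.7$. With $\Lambda=10^{13}$ GeV and $m_\psi=10^7$ GeV it becomes $43.5-1.50N$. Above $M_{\rm GUT}$ we take a complex $\mathbf{10}$, a $\mathbf{126}$ and a real $\mathbf{210}$ of scalars. The SO(10) coefficient is then $(4N-10)/3$, and

$$\alpha^{-1}(M_P)\simeq46.3-2.63N .\tag{19}$$

This equals 25 for $N=8$ and 12 for $N=13$. As in Ref. [8], realistic fermion masses need an enlarged Yukawa sector. Additional tensor scalars modify the running but not Eq. (12).

For $N=8$ the hidden fermions give $\sum X^2=97920$ and $b_X=\frac23\sum X^2$. The U(1)$_X$ coupling has no Landau pole below $M_P$ if $g_X(\Lambda)\lesssim10^{-2}$. The largest charge has magnitude 52, so $g_X|X|$ can be as large as 0.5.

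## VII. Cosmology

By Eq. (7), the color anomaly leaves a $\mathbb Z_{2\ell}$ subgroup of the PQ symmetry, which might be expected to produce $2\ell$ degenerate vacua. However, Eq. (6) implies

$$e^{2\pi i\kappa/2\ell}=(-1)^\kappa\,e^{2\pi i(N+1)X/\ell}.\tag{20}$$

The factor $(-1)^\kappa$ is the product of fermion parity and $-1\in{\rm SU}(4)$. The whole $\mathbb Z_{2\ell}$ thus consists of gauge transformations and rotations by $2\pi$, as in the Lazarides–Shafi mechanism [21]. The vacua are identified and

$$N_{\rm DW}=1 .\tag{21}$$

The same conclusion follows from Eq. (10), since $2N\varphi-\omega$ has period exactly $2\pi$. No bias term is needed. The model avoids the pattern noted in Ref. [13] because $\psi$ carries color but no hidden color, which makes $2N+1$ coprime to $N$.

A string around which $(\varphi,\omega)$ winds $(w_\varphi,w_\omega)$ times is attached to $|2Nw_\varphi-w_\omega|$ walls. The string with unit winding in $\omega$ alone therefore bounds a single wall.

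These facts do not by themselves establish a post-inflationary history, and we do not claim one. Strings with other windings can form, and their evolution is a numerical question [13]. The parity $(-1)^\kappa$ is exact, so the lightest of the $\psi$ and $z$ states is stable. Some hidden hadrons are also stable or very long-lived. A post-inflationary version would need a late period of dilution, such as that studied in Ref. [15].

The simplest option is PQ breaking before inflation, with a reheating temperature well below $m_\psi$ and $m_z$. The axion is then produced by misalignment, subject to the usual isocurvature bound on the Hubble scale.

## VIII. Conclusion

We have given a composite Pati–Salam axion in which gauge invariance makes the PQ symmetry exact for all operators of dimension below $6N+3$. For $N=8$ this raises the dimension from 12 to 51, and the bound now covers operators containing the unified Higgs fields. No Abelian gauge symmetry that acts trivially on the Standard Model fermions can do better with the same colored matter.

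The model uses one QCD-like confining group, has domain wall number one, and is compatible with SO(10). Its cost is a weakly coupled U(1), an elementary ten-plet and ten singlets. It predicts $E/\mathcal N=8/3$, and a contribution to $\bar\theta$ from PQ-violating operators that is unobservably small in the misalignment window. Whether its relics can be made to decay, so that a complete post-inflationary history is possible, remains open.

## Appendix A: Anomaly Cancellation

The visible sector is anomaly-free and neutral under U(1)$_X$. The SU($N$)$^3$ anomaly vanishes because there are twenty fundamentals and twenty antifundamentals. The SU(4)$^3$ anomaly vanishes because $\mathbf{10}_v$ is real. Each ten-plet contains two doublets of each SU(2), so there is no Witten anomaly.

Summing over the forty SU($N$) multiplets in Table II, we find

$$\begin{aligned}
\sum\kappa&=20-20=0,\\
\sum t&=10-10+3-1-3+1=0,\\
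\sum\kappa t^2&=20-(9+1+9+1)=0,\\
\sum t^3&=10-10+27-1-27+1=0 .
\end{aligned}\tag{A1}$$

The first two lines show that neither $\kappa$ nor $X$ has an SU($N$) anomaly. They also show that these fields do not contribute to the gravitational anomaly of $X$. Since $\kappa^2=1$ for each field,

$$\sum X^3=\sum\kappa+3\ell\sum t+3\ell^2\sum\kappa t^2+\ell^3\sum t^3=0 .\tag{A2}$$

The ten components of $\psi$ and the ten fields $z$ have opposite $X$. Their contributions to the cubic and gravitational anomalies therefore cancel.

Finally, $\mathbf{10}_v$ has the same index under all three factors of $G_{\rm PS}$. Each mixed anomaly with U(1)$_X$ is proportional to

$$N(X_Q+X_P)+X_\psi=2N-2N=0 .\tag{A3}$$

## Appendix B: Vacuum Alignment

Let $\Sigma_{ij}$ pair the $i$th fundamental, of charge $X_i$, with the $j$th antifundamental, of charge $\bar X_j$. At second order in the weak gauge couplings the potential has the standard form [22]

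$$V=\sum_aC_a\,g_a^2\,\big\|[T^a,\Sigma]\big\|^2+C_X\,g_X^2\sum_{ij}(X_i+\bar X_j)^2|\Sigma_{ij}|^2 .\tag{B1}$$

Here $\|A\|^2={\rm Tr}\,A^\dagger A$, and the $T^a$ are the Pati–Salam generators in a basis of gauge boson mass eigenstates. Each coefficient is the integral of the left-right current correlator against a Euclidean gauge propagator. In a vector-like theory this correlator has a fixed sign at all Euclidean momenta [23]. The coefficients are therefore positive, as for the $\pi^+$–$\pi^0$ mass splitting, whether or not $\langle\Phi\rangle$ has made some gauge bosons massive.

The first term in Eq. (B1) is non-negative. By Schur's lemma it vanishes exactly when $\Sigma={\rm diag}(e^{i\varphi_6}1_6,\,e^{i\varphi_4}1_4,\,W)$, where $W$ acts on the ten singlet flavors.

By unitarity, the second term is a constant plus a positive multiple of $\sum_{ij}X_i\bar X_j|\Sigma_{ij}|^2$. The matrix $|\Sigma_{ij}|^2$ is doubly stochastic, so by Birkhoff's theorem it is a convex combination of permutations. By the rearrangement inequality, the minimizing permutations pair the charges in opposite order. Table II gives

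$$X_\eta>X_Q>X_q>X_\xi,\qquad X_{\bar\eta}<X_P<X_{\bar q}<X_{\bar\xi}.\tag{B2}$$

All these inequalities are strict. The second term is therefore minimized exactly when $\Sigma$ pairs $\eta$ with $\bar\eta$, $Q$ with $P$, $q$ with $\bar q$, and $\xi$ with $\bar\xi$.

The two terms can be minimized simultaneously. For any ratio of the couplings, the global minima of Eq. (B1) are

$$\Sigma={\rm diag}\big(e^{i\varphi_6}1_6,\ e^{i\varphi_4}1_4,\ U,\ e^{i\omega},\ e^{i\omega'}\big),\qquad U\in{\rm U}(8),\tag{B3}$$

subject to $\det\Sigma=1$.

Most of the remaining degeneracy is lifted by dimension-6 operators. These conserve $\kappa$ and $t$, and so on the manifold (B3) they depend only on $\varphi_6-\varphi_4$ and $e^{i\varphi_6}U$. For example, $(Q_6P_6)(Q_4P_4)^\dagger$ and $(Q_6P_6)(q_i\bar q_j)$ give

$$V_6\sim-\frac{\Lambda^6}{M^2}\,{\rm Re}\Big[c\,e^{i(\varphi_6-\varphi_4)}+{\rm Tr}\big(c'\,e^{i\varphi_6}U\big)\Big].\tag{B4}$$

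For $c\neq0$ and an invertible matrix $c'$, polar decomposition shows that this has a unique minimum in the two combinations. The same is true of the full dimension-6 potential for generic coefficients. This lifts $1+64$ directions.

Up to constants we then have $\varphi_6=\varphi_4\equiv\varphi$ and $U=e^{-i\varphi}U_0$, with $U_0$ fixed. The determinant condition gives $\omega'=-2\varphi-\omega$, which is Eq. (8). By the result of Sec. IV, no operator below dimension $6N+3$ lifts $\varphi$ or $\omega$.

This analysis treats the dimension-6 terms as perturbations of Eq. (B1). That requires roughly $\Lambda/M\ll g_X\ell/4\pi\sim10^{-2}$, which our benchmark satisfies. The selection rule (12) does not depend on this condition.
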